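# Optimal Consistency–Robustness Trade-offs for Spatiotemporal Online Allocation with Deadline Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** In spatiotemporal online allocation with deadline constraints (SOAD), one unit of work must be finished on time on the points of an $n$-point metric. Prices in $[L,U]$ arrive online, and moving or switching has normalized cost at most $K$. The published upper and lower bounds differ by a factor $O(\log n)$. We give matching bounds that do not depend on $n$.

When all points have the same throughput, we determine the exact consistency–robustness trade-off in the limit of long jobs. Our algorithm attains it on every metric, and no randomized algorithm does better in the worst case.

For arbitrary throughputs at most $c$, we determine the trade-off up to absolute constants. With $\theta=U/L$, the optimal competitive ratio is
$$\Theta\big(K/L+\sqrt{\theta\log\theta}+\min\{c\theta,\ \theta^{2/3}\}\big),$$
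and a deterministic algorithm attains it. In particular, unequal throughputs make SOAD polynomially harder than was previously claimed.

## 1 Introduction

Lechowicz et al. [1] introduced SOAD to model a batch job that may pause, resume and migrate in search of cheap energy, but must finish by a deadline. They state that their algorithm PCM is $O(\log n)\eta$-competitive. They also state that their learning-augmented algorithm ST-CLIP is $(1+\varepsilon)$-consistent and $O(\log n)\gamma^{(\varepsilon)}$-robust. Here $\eta$ and $\gamma^{(\varepsilon)}$ are explicit functions of the price and switching parameters, and the logarithm comes from a tree embedding [2].

The lower bounds in [1] have no logarithm. They are proved on instances with one small throughput shared by all points. This raises a first question.

> *What is the **exact** trade-off in that setting, and can it be attained on **every metric**?*

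The model also allows points to work at different speeds. A slow, cheap point saves money but uses up time, which raises a second question.

> *What is achievable when the **throughputs are arbitrary**?*

We answer both. Our algorithms always meet the deadline, and we count all costs, including those of work forced at the end.

### 1.1 Related work

Without switching costs, SOAD is close to one-way trading [3] and $k$-min search [4], where the optimal ratio for minimization is $\Theta(\sqrt{U/L})$. Sun et al. [5] give optimal trade-offs for conversion with a predicted price. Wang et al. [6] treat rate limits in the maximization version.

Without a deadline, SOAD is a metrical task system. There the worst-case randomized ratio is $\Theta(\log^2 n)$ [7, 8], and trade-offs with advice are studied in [9].

Switching costs and deadlines were combined in one dimension in [10, 11] and in weighted $\ell_1$ spaces in [12]. Later work adds storage [13] and uncertainty-quantified forecasts [14]. Besides [1], the closest work is [12], which treats deterministic algorithms. Our equal-throughput curve is the one stated there, with its switching parameter $2\beta$ replaced by $K$. What is new is that this curve is attainable on all metrics and optimal among randomized algorithms.

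We borrow three ideas: random thresholds [3], following a perturbed leader to limit switching [15], and thresholds that change geometrically with the money spent [16]. Our proofs are self-contained.

### 1.2 Contributions

Section 3 treats equal throughputs. The algorithm RTA removes the $O(\log n)$ factor and replaces $\gamma^{(\varepsilon)}$ by the optimal value $\gamma^\star(\varepsilon)$, which is strictly smaller whenever movement is costly. Its additive error vanishes for long jobs, uniformly in the metric and the deadline.

Section 4 treats the full model. For robustness of order $\gamma$, the best consistency has order
$$\frac KL+\frac{\theta\log\gamma}{\gamma}+\theta\min\{c,\gamma^{-1/2}\}.$$
The upper bound is deterministic, has no additive error, and holds for every job length and deadline. The lower bound holds for randomized algorithms. It implies that the guarantees stated in [1] cannot hold for unequal throughputs.

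## 2 Problem Formulation, Challenges, and Preliminaries

### 2.1 The problem

Let $(X,d)$ be a metric on $n$ points; we allow zero distances. Point $u$ has a throughput $c^{(u)}\in(0,1]$ and a switching coefficient $\beta^{(u)}\ge0$. A *state* $\mathbf x=(u,x)$ consists of a point and a level $x\in[0,1]$. Level $0$ is called *off*.

In step $t\in[T]$ the player sees prices $p_t(u)$ and then picks a state. It does work $w(\mathbf x)=c^{(u)}x$ and pays the service cost $f_t(\mathbf x)=p_t(u)w(\mathbf x)$. Changing state costs
$$g((u,x),(v,x'))=\begin{cases}\beta^{(u)}|x-x'|&u=v,\\ d(u,v)+\beta^{(u)}x+\beta^{(v)}x'&u\ne v.\end{cases}$$
The function $g$ satisfies the triangle inequality. The player starts at $(s,0)$ and must be off at time $T+1$. A schedule is *feasible* if its total work is at least $1$. Everything except the prices is known in advance.

### 2.2 Background and assumptions

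As in [1], we assume
$$0<L\le p_t(u)\le U,\qquad \beta^{(u)}\le\tau c^{(u)},\qquad d(u,v)\le D\min\{c^{(u)},c^{(v)}\},$$
and $K:=D+2\tau\le U-L$. We write $\theta=U/L$ and $c=\max_u c^{(u)}$, and assume $cT\ge1$.

The advice is a feasible schedule whose state $\mathbf a_t$ is revealed with $p_t$. Put
$$a_t=w(\mathbf a_t),\qquad \ell_t=f_t(\mathbf a_t)+g(\mathbf a_{t-1},\mathbf a_t).$$
Let $\mathrm{ADV}$ be the total cost of the advice and $\mathrm{OPT}$ the offline optimum. Both are at least $L$.

An algorithm is *$\alpha$-consistent* if $\mathbb E[\mathrm{ALG}]\le\alpha\,\mathrm{ADV}$ and *$\gamma$-robust* if $\mathbb E[\mathrm{ALG}]\le\gamma\,\mathrm{OPT}$, for all prices and all advice. A $\gamma$-robust algorithm that uses no advice is *$\gamma$-competitive*. Randomized algorithms face an oblivious adversary and must always be feasible. All asymptotic notation hides absolute constants only.

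### 2.3 Challenges

The first difficulty is that one step supplies only a bounded amount of work. This defeats the pseudo-cost threshold $\psi$ of [1], which depends only on the work done so far.

To see this, take one point, $K=0$, a small $c$ and $r=\theta^{-1/4}$. Offer $1-r$ units of work at price $L$, then one unit at price $\psi(1-r)=O(\theta^{1/4})L$, and then only price $U$. PCM declines the second offer and pays at least $rU=\theta^{3/4}L$, whereas $\mathrm{OPT}=O(L)$.

The second difficulty is that a schedule slightly behind the optimum may be unable to finish at a slow, cheap point. A tiny deficit can then cost $\Omega(U)$.

### 2.4 Preliminaries

A *plan* is an online schedule that need not be feasible. It is *safe* at time $t$ if its work so far is at least $1-c(T-t)$. Feasible schedules are always safe.

To *cut* a plan, lower its level in the step where its work reaches $1$, so that the total is exactly $1$, and stay off afterwards. Cutting is online and does not increase cost. We therefore assume that feasible schedules, including the advice, do exactly one unit of work.

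**Lemma 2.1 (Completion).** *Suppose all throughputs equal $c$. A plan with cost $C$ and work $W\le1$ can be turned online into a feasible schedule of expected cost at most $C+(1-W)U+2\tau c$. If $W=1$, the plan is unchanged.*

The proof is in Appendix A.

## 3 RTA: The Exact Trade-off for Equal Throughputs

In this section all throughputs equal $c$, and $K<U-L$. We write $p_t=\min_u p_t(u)$.

**Definition 3.1 (Threshold measure).** For $U/(U-K)<\gamma\le\theta$, let $\mu$ be the measure on $[L,U/\gamma]$ with density $\gamma/(U-K-y)$. Put
$$Z(\gamma)=\int d\mu=\gamma\ln\frac{U-K-L}{U-K-U/\gamma},\qquad \varepsilon^\star(\gamma)=\frac1L\int(y+K-L)\,d\mu(y).$$

Changing the variable of integration to $\gamma y$ shows that both functions decrease strictly and continuously from $\infty$ to $0$. Define $\eta^\star$ by $Z(\eta^\star)=1$, and let $\gamma^\star$ be the inverse of $\varepsilon^\star$.

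For $y_0\in[L,U/\gamma]$ we have
$$\int_{y\ge y_0}(U-K-y)\,d\mu=U-\gamma y_0.\tag{1}$$
Taking $y_0=L$ and $\alpha=1+\varepsilon^\star(\gamma)$ gives
$$(\gamma-\alpha)L=(1-Z(\gamma))(U-L).\tag{2}$$
Hence $\varepsilon^\star(\eta^\star)=\eta^\star-1\ge K/L$, and $\gamma^\star(\varepsilon)$ solves
$$\gamma=\varepsilon+\frac UL-\frac{\gamma(U-L)}{L}\ln\frac{U-L-D-2\tau}{U-U/\gamma-D-2\tau}.\tag{3}$$

### 3.1 Algorithm description

RTA (random threshold with advice) chooses between two policies. One runs whenever some price is below a random threshold. The other copies the advice whenever a moving average of the advice's cost per unit of work is low enough. The algorithm follows whichever policy has saved more, up to a random offset.

> **Algorithm 1: RTA.**
>
> **Input:** $\gamma\in[\eta^\star,\theta]$ and $\omega\in(0,1]$ with $\omega^4\ge Kc/U$. Set $\alpha=1+\varepsilon^\star(\gamma)$, $\bar v_0=L$ and $M_0=F_0=0$.
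>
> **Randomize:** With probability $Z(\gamma)$, draw $y$ from $\mu/Z(\gamma)$ and set $\chi=\gamma y/\alpha$. Otherwise *trust* the advice: set $y=0$ and $\chi=U$. Independently draw $\xi_1,\xi_2$ uniformly from $[0,\omega U]$.
>
> **In step $t$,** compute
> $$\bar v_t=\frac{\omega^2\bar v_{t-1}+\ell_t}{\omega^2+a_t},\qquad v_t=\max\{L,\bar v_t-\xi_1\},$$
> $$M_t=M_{t-1}+c(U-K-y)\mathbf 1[p_t\le y],\qquad F_t=F_{t-1}+a_t(U-v_t)\mathbf 1[v_t\le\chi].$$
>
> - *Threshold mode* ($M_t-F_t>\xi_2$): if $p_t\le y$, run a cheapest point at level $1$. Otherwise be off in place.
> - *Advice mode* ($M_t-F_t\le\xi_2$): if $v_t\le\chi$, play $\mathbf a_t$. Otherwise be off in place.
>
> **Output:** this plan, cut and then completed online by Lemma 2.1.

By (2) we have $1\le\alpha\le\gamma$, so $L\le\chi\le U$.

### 3.2 Main results

**Theorem 3.2.** *On every metric and for every deadline,*
$$\mathbb E[\mathrm{RTA}]\le\min\{(1+\varepsilon^\star(\gamma))\,\mathrm{ADV},\ \gamma\,\mathrm{OPT}\}+14\,\omega U.$$
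*Without advice, taking $\gamma=\eta^\star$ and always using threshold mode gives expected cost at most $\eta^\star\mathrm{OPT}+Kc\le(1+c)\eta^\star\mathrm{OPT}$.*

**Theorem 3.3.** *Fix $L,U,D,\tau$, $\varepsilon$ and $\gamma<\theta$. Suppose that for infinitely many integers $k$, some randomized algorithm is $(1+\varepsilon)$-consistent and $\gamma$-robust on all uniform metrics with throughput $1/k$. Then $\gamma\ge\eta^\star$ and $\varepsilon\ge\varepsilon^\star(\gamma)$.*

**Corollary 3.4.** *Let $0<\varepsilon\le\eta^\star-1$. The best robustness of a $(1+\varepsilon)$-consistent algorithm over all instances with common throughput $1/k$ tends to $\gamma^\star(\varepsilon)$ as $k\to\infty$.*

*Proof.* Run RTA with $\gamma$ slightly above $\gamma^\star(\varepsilon)$, so that $\varepsilon^\star(\gamma)<\varepsilon$. Let $\omega\to0$ as $k\to\infty$. The additive term is absorbed because $\mathrm{ADV},\mathrm{OPT}\ge L$. Theorem 3.3 gives the converse. ∎

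Our constants differ from those of [1] in two ways.

- The equation for $\gamma^{(\varepsilon)}$ has $U-L+D$ in place of $U-L$ before the logarithm in (3). So $\gamma^\star(\varepsilon)<\gamma^{(\varepsilon)}$ whenever $D>0$, and Corollary 3.4 goes below the lower bound stated in [1] for this setting. That argument charges the return to the advice at $D$ per unit of work, although the return is one move of cost $Dc$.
- The equation for $\eta$ omits $2\tau$ from the denominator of the logarithm. So $\eta=\eta^\star$ if $\tau=0$, and otherwise $\eta$ lies below the bound of Theorem 3.3.

### 3.3 Proof overviews

The full proofs are in Appendix B. Define the *nominal cost* $N$ of the cut plan by three charges: $y+K$ per unit of work in threshold mode, $v_t$ per unit in advice mode, and $U$ per unit left undone. Theorem 3.2 follows from two lemmas.

**Lemma 3.5.** $\mathbb E[N]\le\min\{\alpha\,\mathrm{ADV},\gamma\,\mathrm{OPT}\}+\omega U$.

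The algorithm may accept advice priced above $y+K$. The main step is to show that the savings of the trusting outcome cover this overpayment, separately for each value of $v_t$.

**Lemma 3.6.** $\mathbb E[\mathrm{RTA}]\le\mathbb E[N]+13\,\omega U$.

The moving average tracks the true cost of the advice, and the random offsets ensure that the plan rarely has to rejoin it.

For Theorem 3.3, we offer decreasing prices on randomly shrinking sets of points. The optimum stays at the surviving point, whereas an online algorithm must move for almost every cheap step.

## 4 SAH: Tight Bounds for Arbitrary Throughputs

For $4\le\gamma\le\theta$, define
$$\Lambda=\Lambda(\gamma)=\frac KL+\frac{\theta\log_2\gamma}{\gamma}+\theta\min\{c,\gamma^{-1/2}\}.$$

### 4.1 Algorithm description

Finishing at a fastest point costs at most $U+K\le2U$. For robustness, it is therefore enough to avoid this fallback when $\mathrm{OPT}\le B:=U/\gamma$. SAH (stay-ahead hedging) does so by buying a lead over every schedule of cost at most $B$, and then doubling that lead repeatedly.

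Put $\rho=1-1/(cT)$. If $\rho=0$, every feasible schedule runs a fastest point at level $1$ in each step. Choosing the cheapest such point then costs at most $\mathrm{OPT}+K$, so we assume $\rho>0$. Set
$$c'=\min\{c,\gamma^{-1/2}\},\qquad \lambda_i=2^{i-1}\rho/U,\qquad I=\lfloor\log_2\gamma\rfloor+2.$$
Call a state $\mathbf x=(u,x)$ *affordable* in step $t$ if $d(s,u)\le B$ and $f_t(\mathbf x)\le B$.

> **Algorithm 2: SAH.**
>
> **Hedge $\mathbf h$.** Simulate the following phases. Stay off once they have ended or the work of $\mathbf h$ has reached $1$.
>
> - *Phase 0, if $c'=c$.* Maximize $w-\lambda_1f_t$ over all states, until the service cost of the phase reaches $2B$.
> - *Phase 0, if $c'<c$.* Play an affordable state of maximum work, as long as that work is at least $c'/2$. In the first step where it is not, do work $c'$ at a fastest point and end the phase.
> - *Phase $i=1,\dots,I$.* Maximize $w-\lambda_if_t$ over affordable states, until the service cost of the phase reaches $2B$.
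>
> **Stopped advice $\hat{\mathbf a}$.** Copy the advice while $\sum_{r\le t}\ell_r\le U/\Lambda$, and then be off in place. If there is no advice, stay at $(s,0)$.
>
> **Plan.** Play $\mathbf h_t$ if it does strictly more work than $\hat{\mathbf a}_t$. Otherwise play $\hat{\mathbf a}_t$.
>
> **Output.** Follow the cut plan. If a step of it would be unsafe, *fall back*: run a fastest point at full speed until the work is done.

The objectives are linear in the level. We choose maximizers that have level $0$, level $1$, or service cost exactly $B$.

### 4.2 Main results

**Theorem 4.1.** *SAH is deterministic, $O(\Lambda)$-consistent and $O(\gamma+\Lambda)$-robust on every SOAD instance.*

**Theorem 4.2.** *Let $4\le\gamma\le\theta/32$ and $0<c\le1$. Suppose a randomized algorithm is $(1+\varepsilon)$-consistent and $\gamma$-robust on all instances with parameters $L,U,D,\tau$ and throughputs at most $c$. Then $\varepsilon=\Omega(\Lambda)$.*

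**Corollary 4.3.** *For $\theta\ge2$, the optimal competitive ratio over these instances, deterministic or randomized, is*
$$\Theta\big(K/L+\sqrt{\theta\log\theta}+\min\{c\theta,\theta^{2/3}\}\big).$$

Take $K=0$ and $c=1$. Our lower bound $\Omega(\theta^{2/3})$ uses $O(\theta^{1/3})$ points, on which the bound $O(\log n)\eta$ of [1] would be $O(\sqrt\theta\log\theta)$.

The conflict remains if the deadline need only be met in expectation. Our lower bound $\Omega(\sqrt{\theta\log\theta})$ holds in that relaxation and uses $O(\log\theta)$ points.

A simpler hedge handles equal throughputs for every job length, with no additive error.

**Proposition 4.4.** *For equal throughputs and $1\le\gamma\le\theta$, some randomized algorithm is $O(K/L+\theta/\gamma)$-consistent and $O(\gamma+K/L+\theta/\gamma)$-robust.*

This matches Theorem 3.3 up to constants. Indeed, the density of $\mu$ is at least $\gamma/U$, so
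$$\varepsilon^\star(\gamma)\ge\frac K{2L}+\frac{\theta}{8\gamma}\qquad\text{for }\eta^\star\le\gamma\le\theta/2.\tag{4}$$

### 4.3 Proof overviews

The full proofs are in Appendix C. Theorem 4.1 rests on two properties of the hedge. Put $S=B\log_2\gamma+c'U$, so that $K+S=\Lambda L$.

**Lemma 4.5.** *If $\mathrm{OPT}\le B$, the hedge is always safe.*

**Lemma 4.6.** *On every input, the hedge has work at most $2$ and service cost $O(S)$.*

For Theorem 4.2, the adversary offers a series of leads, each a constant factor larger than the last. It may end the input with a slow, cheap point that is just fast enough for a schedule holding the latest lead. A robust algorithm must therefore keep buying leads. The money is wasted if the input instead ends with a fast, cheap point.

## 5 Conclusion

The worst-case trade-off for SOAD needs no factor depending on the size of the metric, but it depends strongly on whether throughputs agree. Two sets of constants remain open: those for short jobs with equal throughputs, and those for unequal throughputs. Our lower bounds concern worst-case metrics, and particular small metrics may allow a better dependence on $K$.

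## Appendix A. Proofs for Section 2

*Proof of Lemma 2.1.* Let the plan be $\mathbf x_t=(u_t,x_t)$. Follow it while it is safe. If $W=1$, it is always safe.

Otherwise let $j$ be its first unsafe step. The plan was safe at time $j-1$, so we can raise the level in step $j$ to make the cumulative work exactly $1-c(T-j)$. Draw $\zeta$ uniformly from $[0,1]$. In each step $t>j$ run at level $1$, at $u_t$ if $x_t>\zeta$ and in place otherwise. The total work is exactly $1$.

The expected service cost in step $t>j$ is at most $cx_tp_t(u_t)+c(1-x_t)U$. The extra work in step $j$ also has price at most $U$. So the expected service cost exceeds that of the plan by at most $(1-W)U$.

For the switching cost, put $\tilde{\mathbf x}_t=(u_t,\mathbf 1[x_t>\zeta])$. Then $\mathbb E\,g(\tilde{\mathbf x}_{t-1},\tilde{\mathbf x}_t)=g(\mathbf x_{t-1},\mathbf x_t)$. Up to repetitions, our states form a subsequence of
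$$\mathbf x_0,\dots,\mathbf x_j,\ \text{the raised state},\ (u_j,1),\ \tilde{\mathbf x}_j,\dots,\tilde{\mathbf x}_{T+1}.$$
The part from $\mathbf x_j$ to $\tilde{\mathbf x}_j$ costs at most $2\tau c$. The triangle inequality finishes the proof. ∎

## Appendix B. Proofs for Section 3

Write $Z=Z(\gamma)$. The definition of the moving average gives
$$\ell_t-a_t\bar v_t=\omega^2(\bar v_t-\bar v_{t-1}).\tag{5}$$
Since $\ell_t\ge La_t$, induction gives $\bar v_t\ge L$, and hence $v_t\le\bar v_t$. Summing (5) yields
$$\sum_ta_tv_t\le\mathrm{ADV}.\tag{6}$$

### B.1 The overpayment inequality

**Lemma B.1.** *For every $v\ge L$,*
$$G(v):=\int_{y\ge\alpha v/\gamma}(v-y-K)^+d\mu(y)-(1-Z)(U-v)^+\ \le\ -(\gamma L-\alpha v)^+.$$

*Proof.* Suppose first that $\alpha v\le\gamma L$. Then $v\le U$, and by (2),
$$G(v)\le Z(v-L)-(1-Z)(U-v)=(v-L)-(\gamma-\alpha)L\le\alpha v-\gamma L.$$

If $\alpha v\ge U$, the integral vanishes and $G(v)\le0$.

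Otherwise $y_0=\alpha v/\gamma$ lies in $(L,U/\gamma)$. Put
$$m=\int_{y\ge y_0}d\mu,\qquad P=\int_{y\ge y_0}(y+K-L)\,d\mu.$$
Then $m(y_0-L)\le P\le(\alpha-1)L$. By (1), $\alpha v=U-m(U-L)+P$. Therefore
$$\alpha L(U-v)\ge(L+P)U-L\big(U-m(U-L)+P\big)=(U-L)(P+mL)\ge(U-L)\,my_0.$$
By this and (2), the integral in $G(v)$ is at most
$$m(v-y_0)=\frac{\gamma-\alpha}{\alpha}\,my_0\le\frac{(\gamma-\alpha)L}{U-L}(U-v)=(1-Z)(U-v).\qquad∎$$

### B.2 Proof of Lemma 3.5

Fix $\xi_1$ and $\xi_2$, and thus all $v_t$. In the trusting outcome $M_t=0$, so the plan is always in advice mode and
$$N=U-\sum_ta_t(U-v_t)^+.$$

For a threshold $y\in[L,U/\gamma]$, with $\chi=\gamma y/\alpha$, define
$$Q(y)=\min\{1,c\,|\{t:p_t\le y\}|\},\qquad A(y)=\sum_{t:v_t\le\chi}a_t,\qquad R(y)=\sum_{t:v_t\le\chi}a_t(v_t-y-K)^+.$$
We claim that
$$N\le U-(U-K-y)\max\{Q(y),A(y)\}+R(y)+\omega U.\tag{7}$$

If the plan finishes the work, then $N\le y+K+R(y)$. This implies (7), because $Q,A\le1$.

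Suppose it does not, and put $\Delta_t=M_t-F_t-\xi_2$. Step $t$ contributes $M_t-M_{t-1}$ to $U-N$ if $\Delta_t>0$, and $F_t-F_{t-1}$ otherwise. Since $\mathbf 1[\Delta_t>0](\Delta_t-\Delta_{t-1})\ge\Delta_t^+-\Delta_{t-1}^+$, we get
$$U-N\ge F_T+\Delta_T^+\ge\max\{M_T,F_T\}-\omega U.$$
Now (7) follows from $M_T\ge(U-K-y)Q(y)$ and $F_T\ge(U-K-y)A(y)-R(y)$.

Integrate (7) against $\mu$ and add the trusting outcome. This gives
$$\mathbb E[N]\le U-\gamma\int_L^{U/\gamma}\max\{Q,A\}\,dy+\sum_ta_tG(v_t)+\omega U.$$

*Robustness.* Every feasible schedule does at least $1-Q(y)$ work at prices above $y$. Hence
$$U-\gamma\int_L^{U/\gamma}Q\,dy=\gamma\Big(L+\int_L^{U/\gamma}(1-Q)\,dy\Big)\le\gamma\,\mathrm{OPT}.$$
Since $G\le0$, we obtain $\mathbb E[N]\le\gamma\,\mathrm{OPT}+\omega U$.

*Consistency.* Step $t$ counts towards $A(y)$ exactly when $y\ge\alpha v_t/\gamma$. Since $\sum_t a_t=1$,
$$U-\gamma\int_L^{U/\gamma}A\,dy\le\sum_ta_t\max\{\alpha v_t,\gamma L\}.$$
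Lemma B.1 says that $\max\{\alpha v,\gamma L\}+G(v)\le\alpha v$. With (6), this gives $\mathbb E[N]\le\alpha\,\mathrm{ADV}+\omega U$. ∎

### B.3 Proofs of Lemma 3.6 and Theorem 3.2

A *block* is a maximal interval of steps in advice mode. A *run* is a maximal interval of steps in advice mode with $v_t\le\chi$. Put $h=\chi+\xi_1\le2U$. Then $v_t\le\chi$ exactly when $\bar v_t\le h$.

*Counting blocks.* Each block after the first begins when $M-F$ crosses $\xi_2$ downwards. The sequence $M-F$ is independent of $\xi_2$, and its total decrease is at most $F_T\le U$. So the expected number of blocks is at most $1+1/\omega\le2/\omega$.

*Counting runs.* A run begins either with a block or at a step where $\bar v_t\le h<\bar v_{t-1}$. The latter requires $\bar v_t\le2U$, in which case (5) gives $\bar v_{t-1}-\bar v_t\le2Ua_t/\omega^2$. Its probability over $\xi_1$ is thus at most $2a_t/\omega^3$. So the expected number of runs is at most $4/\omega^3$.

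*Cost of the plan.* By the triangle inequality, we may assume that the plan switches off after every run and every threshold step. We treat the cut step, if there is one, as a separate excursion from an off state.

A full threshold step costs at most $(y+K)c$, which is its nominal cost. A run costs at most $Kc$ plus the sum of $\ell_t$ over its steps.

Put $q_t=\min\{\bar v_t,h\}\in[0,2U]$. If $\bar v_t\le h$, then (5) gives $\ell_t-a_t\bar v_t\le\omega^2(q_t-q_{t-1})$. If $\bar v_t>h$, then $q_t-q_{t-1}\ge0$. By telescoping, the sum of $\ell_t-a_t\bar v_t$ over the fully copied steps of a block is at most $2\omega^2U$.

The cut step has switching cost at most $Kc$. If it is an advice step, its service cost exceeds $\bar v_t$ times its work by at most $2\omega^2U$.

Finally, $\bar v_t\le v_t+\omega U$, the plan does at most one unit of work, and Lemma 2.1 adds at most $Kc$. Using $Kc\le\omega^4U$,
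$$\mathbb E[\mathrm{RTA}]-\mathbb E[N]\le\omega U+2\omega^2U\Big(\frac2\omega+1\Big)+Kc\Big(\frac4{\omega^3}+2\Big)\le13\,\omega U.$$
This proves Lemma 3.6, and with it the first part of Theorem 3.2.

Without advice, $Z=1$ and $N=U-(U-K-y)Q(y)$. The robustness calculation above gives $\mathbb E[N]\le\eta^\star\mathrm{OPT}$. The only additional cost is at most $Kc$ for the cut step or at most $2\tau c$ for completion, and only one of these occurs. Since $\eta^\star\mathrm{OPT}\ge K$, the second part follows. ∎

### B.4 Proof of Theorem 3.3

Fix a grid $\min\{U/\gamma,U-K\}>y_0>y_1>\dots>y_J\ge L$. Below, $o(1)$ refers to $k\to\infty$ with the grid fixed.

*Instances.* Let $X=[k]^k$ and $c=1/k$, with all distances $Dc$ and all switching coefficients $\tau c$. There are $J+1$ batches of $k$ steps. For each $i\le J$, draw an independent uniform string $\sigma_i\in X$.

In step $r$ of batch $i$, a point is *cheap* if it agrees with $\sigma_i$ in its first $r$ coordinates. Cheap points have price $y_i$, and all others have price $U$.

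Instance $\mathcal I_j$ uses these prices in the first $j$ batches and price $U$ afterwards. Instance $\mathcal I_*$ uses them in the first $J$ batches and price $L$ everywhere in the last. In every instance, the advice stays at $s$ and runs only in the last batch. Thus
$$\mathrm{OPT}(\mathcal I_j)\le y_j+Kc,\qquad \mathrm{ADV}(\mathcal I_*)\le L+Kc.$$

*Switching cost.* Total increases and total decreases of the levels are equal. So the switching cost of any schedule is at least $K$ times the work it does in steps where it changes point.

Given the past, the algorithm's previous point is cheap with probability at most $1/k$. Its expected cheap work in steps without a move is therefore at most $J/k=o(1)$.

*Constraints.* Let $W_i$ be the expected cheap work in batch $i$. It is the same in all instances that contain this batch. We have $\sum_iW_i\le1$. Robustness on $\mathcal I_j$ gives
$$\sum_{i\le j}W_i(U-K-y_i)\ge U-\gamma y_j-o(1)\ge\gamma(y_0-y_j)-o(1).\tag{8}$$
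Consistency on $\mathcal I_*$ gives $\sum_iW_i(y_i+K-L)\le\varepsilon L+o(1)$.

Let $\varphi\ge0$ be nondecreasing on $[L,U-K)$. Summation by parts in (8) yields
$$\sum_iW_i(U-K-y_i)\varphi(y_i)\ge\gamma\sum_i(y_{i-1}-y_i)\varphi(y_i)-o(1).$$
Let $k\to\infty$, and then refine the grid so that it fills the interval.

With $\varphi(y)=1/(U-K-y)$, the left side is at most $1$. This forces $U/\gamma<U-K$, since the integral would otherwise diverge. It also gives $Z(\gamma)\le1$, that is, $\gamma\ge\eta^\star$.

With $\varphi(y)=(y+K-L)/(U-K-y)$, we obtain $\varepsilon\ge\varepsilon^\star(\gamma)$. ∎

## Appendix C. Proofs for Section 4

### C.1 Proof of Lemma 4.5

Let $\mathbf x^*$ be an optimal schedule. Its cost is at most $B$, so all its states are affordable. Let $z_t$ and $z_t^*$ be the cumulative work of $\mathbf h$ and $\mathbf x^*$, and let $e_t=z_t-z_t^*$ be the *lead*.

The hedge is safe whenever $e_t\ge0$ or $z_t\ge1$. We consider only times with $z_t<1$. Since $z_t\le ct$ and $z^*_t\ge1-c(T-t)$,
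$$e_t\le\min\{1,cT-1\}\le2\rho.\tag{9}$$
In a step that maximizes $w-\lambda f_t$, comparison with $\mathbf x_t^*$ gives
$$e_t-e_{t-1}\ge\lambda\big(f_t(\mathbf h_t)-f_t(\mathbf x_t^*)\big).\tag{10}$$

*Phase 0 with $c'=c$.* Comparison with a fastest point at level $1$ gives $w(\mathbf h_t)\ge c-\rho c=1/T$. Hence $z_t\ge t/T\ge1-c(T-t)$, and the hedge is safe. By (10), the phase ends with lead at least $\lambda_1(2B-B)=\lambda_1B$.

*Phase 0 with $c'<c$.* Each step does at least as much work as $\mathbf x^*_t$, so the hedge is safe. The last step gains at least $c'/2\ge1/\gamma\ge\lambda_1B$, because $\gamma\ge4$.

*Later phases.* Suppose phase $i\ge1$ starts with lead at least $\lambda_iB$. The service cost of $\mathbf x^*$ is at most $B$, so by (10) the lead stays nonnegative throughout the phase. The phase ends with lead at least
$$\lambda_iB+\lambda_i(2B-B)=\lambda_{i+1}B.$$

If phase $I$ ended with $z_t<1$, the lead would be at least $2^I\rho/\gamma>2\rho$. This contradicts (9). So the hedge does not run out of phases before finishing, and it is always safe. ∎

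### C.2 Proof of Lemma 4.6

The hedge stops once its work reaches $1$, so its work is at most $1+c\le2$. Each phase $i\ge1$ has service cost at most $3B$.

If $c'=c$, phase 0 has service cost at most $2B+c'U$. Otherwise it has at most $2/c'+1$ affordable steps and one step of cost at most $c'U$. In that case $B/c'=c'U$, so the phase costs at most $3c'U+B$. The total is $O(B\log\gamma+c'U)$. ∎

### C.3 Proofs of Theorem 4.1 and Proposition 4.4

Put $V=\min\{\mathrm{ADV},U/\Lambda\}$. The stopped advice stays within distance $V$ of $s$. It costs at most $2V$, since switching off costs no more than the switching already paid.

By Lemma 4.6 and the triangle inequality, the plan costs at most
$$2V+O(S)+2\sum_tg(\hat{\mathbf a}_t,\mathbf h_t),\tag{11}$$
where the sum is over the steps that play $\mathbf h_t$. In such a step $w(\hat{\mathbf a}_t)<w(\mathbf h_t)$. So $g(\hat{\mathbf a}_t,\mathbf h_t)$ is at most $2\tau w(\mathbf h_t)$ plus the distance between the two points. There are three cases for this distance.

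- If $\mathbf h_t$ has level $1$, it is at most $Dw(\mathbf h_t)$.
- If $\mathbf h_t$ is affordable with service cost exactly $B$, it is at most $V+B$. There are $O(S/B)$ such steps.
- In the one step that ends phase 0 when $c'<c$, it is at most $D$.

The plan therefore costs $O(K+S+VS/B)=O(\Lambda L+VS/B)$. Since $B\ge L$ and $S\le\Lambda L$,
$$VS/B\le\min\{\Lambda\,\mathrm{ADV},\ \gamma L\}.$$

The fallback is feasible, because the plan was safe one step earlier. It adds at most $U+K\le2U$ to the cost.

In every step the plan does at least as much work as both $\mathbf h$ and $\hat{\mathbf a}$. By Lemma 4.5 and the feasibility of the advice, the fallback occurs only if $\mathrm{OPT}>U/\gamma$ and $\mathrm{ADV}>U/\Lambda$. It then costs at most $2\min\{\gamma\,\mathrm{OPT},\Lambda\,\mathrm{ADV}\}$. Since $\mathrm{OPT},\mathrm{ADV}\ge L$, Theorem 4.1 follows. ∎

For Proposition 4.4, let the hedge run a cheapest point at level $1$ whenever its price is at most $B=U/\gamma$, until its work reaches $1$. Stop the advice at cost $\gamma L$. Combine the two as before, cut, and apply Lemma 2.1.

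As in (11), the plan costs $O(K+B+\min\{\mathrm{ADV},\gamma L\})$. If it leaves work $r$ undone, the optimum does at least $r$ work at prices above $B$, so $rU\le\gamma\,\mathrm{OPT}$. Also $r=0$ unless $\mathrm{ADV}>\gamma L$, so $rU\le(\theta/\gamma)\mathrm{ADV}$. Adding these costs proves the proposition. ∎

### C.4 Proof of Theorem 4.2

We bound $\varepsilon$ by each term of $\Lambda$ in turn. Theorem 3.3 and (4), applied with $D/2$ and $\tau/2$, give $\varepsilon\ge K/(4L)$.

For the other two terms, all switching costs are zero and all unspecified prices are $U$. The *excess* of a partial schedule is its cost minus $L$ times its work. Put
$$H=\frac U{32\gamma}\ge L,\qquad k=\Big\lceil\frac1{2c}\Big\rceil,\qquad c_0=\frac1{2k}\in[c/3,c].$$
Note that $U-L\ge U/2$.

**Common framework.** We will choose $m_1,\dots,m_J\in(0,1/4]$. The space contains a *fast* point of throughput $c_0$, points $o_j$ of throughput $(1-2m_j)c_0$, and no faster point. We will construct price prefixes $P_1,\dots,P_J$ of equal length with two properties.

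1. One fixed advice does work $1/2$ at price $L$ on every $P_j$.
2. On $P_j$, some schedule does work $1/2+m_j$ with excess at most $H$.

The prefix is followed by $k$ final steps, in which the advice runs the fast point. There are two possible endings.

In the first ending, the fast point has price $L$. Then $\mathrm{ADV}=\mathrm{OPT}=L$, so consistency implies
$$\mathbb E[\text{excess on }P_j]\le\varepsilon L.\tag{12}$$

In the second ending, only $o_j$ has price $L$. It can supply work $1/2-m_j$, so $\mathrm{OPT}\le L+H\le2H$. Robustness gives $\mathbb E[\mathrm{ALG}]\le U/16$.

Let $z$ be the algorithm's work on $P_j$, and let $w$ be its work at $o_j$ in this ending. It spends at least $w/c_0$ steps at $o_j$, each of which loses capacity $2m_jc_0$. Hence
$$1\le z+\tfrac12-2m_jw.\tag{13}$$
If $z\le1/2+m_j/2$, then $w\le1/4$ and $z\le5/8$, so at least $1/8$ of the work has price $U$. Markov's inequality and (13) now give, on $P_j$,
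$$\Pr\big[z>\tfrac12+\tfrac{m_j}2\big]\ge\tfrac12,\qquad \mathbb E[z]\ge\tfrac12+\tfrac{m_j}4.\tag{14}$$

If the deadline holds only in expectation, (12) is unchanged. The same argument applied to $\mathbb E[z]$ and $\mathbb E[w]$ still gives the second inequality in (14). The next construction uses only these two facts.

**The term $\theta\log\gamma/\gamma$.** Let $J=\lfloor\log_2\gamma\rfloor$ and $m_i=2^{i-J-2}$. Then $H/m_1\le U/16$.

The prefix $P_j$ has $J+1$ batches of $k$ steps. The fast point has price $L+H/m_i$ in batch $i\le j$ and price $L$ in batch $J+1$. The advice runs it in batch $J+1$. Adding work $m_j$ in batch $j$ gives property 2.

Let $W_i$ be the algorithm's expected work at the fast point in batch $i$. It is the same on all $P_j$ with $j\ge i$. The last batch supplies at most $1/2$. By (12), the expected work at price $U$ is at most $\varepsilon L/(U-L)$. So (14) gives
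$$\sum_{i\le j}W_i\ge\frac{m_j}4-\frac{\varepsilon L}{U-L}.$$
Multiply by $H/m_j$ and sum over $j$. Using $\sum_{j\ge i}1/m_j\le2/m_i$ and (12) on $P_J$, we get
$$2\varepsilon L\ge2\sum_i\frac{HW_i}{m_i}\ge\frac{JH}4-2\varepsilon L.$$
Thus $\varepsilon\ge JH/(16L)=\Omega(\theta\log\gamma/\gamma)$. This construction has $J+1$ points.

**The term $\theta\min\{c,\gamma^{-1/2}\}$.** Let
$$J=\lceil\max\{1/c_0,\sqrt\gamma\}\rceil,\qquad b=\frac1{2J},\qquad m_i=4^{i-J}b,\qquad H'=\frac{b^2U}8\le H.$$
Add a point $u_0$ of throughput $b$, and points $u_i$ of throughput $b+m_i\le c_0$ for $i\in[J]$.

The prefix $P_j$ has $J$ steps. Point $u_0$ has price $L$ throughout, and the advice runs it. In step $i\le j$, point $u_i$ has price $L+H'/(b+m_i)<U$. Using $u_j$ in step $j$ and $u_0$ in the other steps gives property 2.

Let $\mathcal E_j$ be the event that the algorithm does more than $b$ work at $u_j$ in step $j$. It has the same probability on $P_j$ and $P_J$, and it entails excess at least $H'/2$ in that step. By (12) on $P_J$, some $j$ satisfies
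$$\Pr[\mathcal E_j]\le\frac{2\varepsilon L}{JH'}=\frac{32\,\varepsilon L}{bU}.$$

Fix this $j$. By (12) on $P_j$, the probability that some step does more than $b$ work at price $U$ is at most $2\varepsilon L/(bU)$. If neither this event nor $\mathcal E_j$ occurs, then
$$z\le Jb+\sum_{i<j}m_i<\frac12+\frac{m_j}3.$$
By (14), $34\,\varepsilon L/(bU)\ge1/2$. Hence $\varepsilon\ge b\theta/68=\Omega(\theta\min\{c,\gamma^{-1/2}\})$. This construction has $2J+2$ points. ∎

### C.5 Proof of Corollary 4.3

For bounded $\theta$ the claim is immediate, since running a fastest point is $2\theta$-competitive. So let $\theta$ be large.

For the upper bound, apply Theorem 4.1 without advice, with $\gamma=\sqrt{\theta\log\theta}+\min\{c\theta,\theta^{2/3}\}$. Then $\Lambda=O(K/L+\gamma)$.

For the lower bound, take a $\gamma$-competitive algorithm, where we may assume $\gamma\ge4$. If $\gamma>\theta/32$, we are done, because the claimed ratio is $O(\theta)$. Otherwise note that the algorithm is also $\gamma$-consistent, so Theorem 4.2 gives $\gamma=\Omega(\Lambda(\gamma))$. The three terms of $\Lambda$ give $\gamma=\Omega(K/L)$, $\gamma=\Omega(\sqrt{\theta\log\theta})$ and $\gamma=\Omega(\min\{c\theta,\theta^{2/3}\})$, respectively. ∎
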